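\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\hook}{\upharpoonright}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\baire}{\omega^\omega}
\newcommand{\cantor}{2^\omega}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfd}{\mathfrak d}
\newcommand{\mfu}{\mathfrak u}
\newcommand{\mfi}{\mathfrak i}
\newcommand{\Me}{\mathcal M}
\newcommand{\Null}{\mathcal N}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
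\newcommand{\calJ}{\mathcal J}
\newcommand{\calY}{\mathcal Y}
\newcommand{\X}{\mathbb X}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}

\title{Tight Eventually Different Families from Non-Meager Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Switzer proved that four constellations of cardinal characteristics are consistent with tight, co-analytic witnesses to $\mfa_e=\mfa_p=\aleph_1$. We give a short proof of their theorem which needs neither fusion arguments nor an iteration theorem for tightness. Under $\CH$, a counting argument produces an eventually different family, of functions or of permutations, which is tight in every extension in which the ground model reals are non-meager. The same family provides the witness to $\mfa=\aleph_1$. As a by-product, $\non(\Me)=\aleph_1$ implies $\mfa=\mfa_e=\mfa_p=\aleph_1$ in $\ZFC$.
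\end{abstract}

\maketitle

\section{Introduction}

A family of infinite subsets of a countable set is {\em almost disjoint} if any two of its members have finite intersection. It is {\em MAD} if it is infinite and maximal with this property, and $\mfa$ is the smallest cardinality of a MAD family. A family of functions in $\baire$ is {\em eventually different} if their graphs are almost disjoint. Three variants of $\mfa$ will concern us:
\begin{enumerate}
\item $\mfa_e$, the smallest cardinality of a maximal eventually different family in $\baire$;
\item $\mfa_p$, the corresponding number for permutations of $\omega$;
\item $\mfa_T$, the smallest cardinality of an uncountable partition of $\cantor$ into closed sets.
\end{enumerate}
For the remaining cardinal characteristics see \cite{BJ,Blass}.

Kastermans and Zhang \cite{KZ} used parametrized diamonds to show that $\mfa_p=\aleph_1$ in the Miller model. Fischer and Switzer \cite{FS} later isolated a strong form of maximality for eventually different families, called {\em tightness}, and used it to prove the following.

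\begin{theorem}[Fischer--Switzer]\label{main}
Each of the following is consistent together with the existence of a tight eventually different family of functions and a tight eventually different set of permutations witnessing $\mfa_e=\mfa_p=\aleph_1$.
\begin{enumerate}
\item $\mfa=\mfa_e=\mfa_p<\mfd=\mfu=\mfa_T=2^{\aleph_0}$.
\item $\mfa=\mfa_e=\mfa_p=\mfd<\mfa_T=2^{\aleph_0}$.
\item $\mfa=\mfa_e=\mfa_p=\mfd=\mfu<\non(\Null)=\cof(\Null)=2^{\aleph_0}$.
\item $\mfa=\mfa_e=\mfa_p=\mfi=\cof(\Null)<\mfu$.
\end{enumerate}
If the ground model is $L$, then each of $\mfa,\mfa_e,\mfa_p,\mfi,\mfu$ which occurs to the left of the strict inequality has a co-analytic witness of size $\aleph_1$. Those for $\mfa_e$ and $\mfa_p$ can be taken tight.
\end{theorem}

Their proof follows the treatment of tight MAD families by Guzm\'an, Hru\v{s}\'ak and T\'ellez \cite{GHT}. It defines strong preservation of tightness in terms of elementary submodels, proves an iteration theorem for this property, and verifies it for each iterand by a fusion argument. The value of $\mfa$ comes from the parallel theory for MAD families. We replace all of this by one theorem which does not mention forcing.

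\begin{theorem}\label{thm:nonmeager}
Assume $\CH$ in $V$. There are an eventually different family of functions, an eventually different set of permutations and an almost disjoint family, each of size $\aleph_1$, which are maximal and tight in every extension of $V$ in which $\baire\cap V$ is non-meager.
\end{theorem}

The proof consists of one counting lemma and two applications of non-meagerness, and it treats the three kinds of families at once. The models for Theorem \ref{main} are all standard, and no fact that we quote about them concerns $\mfa$, $\mfa_e$, $\mfa_p$ or tightness.

The closest earlier argument is the recent solution of Roitman's problem by Pelayo G\'omez \cite{PG}. From $\mfd=\aleph_1$ he builds a tight MAD family of size $\aleph_1$ which stays maximal in all $\baire$-bounding extensions. Our proof has the same two-step outline as his: a first ground model real controls all but countably many members of the family, and a second one deals with the exceptions. He obtains the control by having later members avoid a shrinking set of reserved intervals. That device is suited to domination. A non-meager set only supplies guesses which are correct infinitely often, and these might all be wrong on the reserved intervals. We instead let later members take only a few points from almost every guess. This also leaves room to make them total functions or permutations, and it covers item (1), where $\mfd>\aleph_1$.

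Section 2 reduces tightness to a statement about subsets of $\omega^2$. Section 3 contains the construction and Section 4 finishes the proof of Theorem \ref{thm:nonmeager}. The consistency part of Theorem \ref{main} is deduced in Section 5 and the definability part in Section 6. We end with a consequence in $\ZFC$ and two questions.

\subsection{Preliminaries}
Functions and finite sequences are identified with their graphs. A {\em tree} is a nonempty subtree of $\omega^{<\omega}$ without terminal nodes, and $T_t$ is the set of nodes of $T$ comparable with $t$.

\begin{definition}[\cite{FS}]
Let $\calE$ be an eventually different family. A tree $T$ belongs to $\calI_T(\calE)^+$ if there are no $t\in T$ and finite $F\subseteq\calE$ with $\bigcup T_t\subseteq^*\bigcup F$. A function $g$ {\em densely diagonalizes} $T$ if every $t\in T$ has an extension $s\in T$ such that $g$ meets $s\setminus t$. The family $\calE$ is {\em tight} if for any countably many trees in $\calI_T(\calE)^+$, one member of $\calE$ densely diagonalizes them all. For sets of permutations the definition is restricted to trees whose nodes are injective.
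\end{definition}

An almost disjoint family is {\em tight} if for any countably many sets outside the ideal it generates, one member of that ideal has infinite intersection with them all.

An {\em extension} of $V$ is a transitive model $W\supseteq V$ of $\ZFC$ with the same ordinals, possibly $V$ itself. We use non-meagerness in the following form.

\begin{fact}\label{guess}
Suppose $\baire\cap V$ is non-meager in $W$, and $\langle P_n\mid n<\omega\rangle$ is, in $V$, a sequence of countably infinite sets. Given countably many elements of $\prod_nP_n$ in $W$, some element of $V\cap\prod_nP_n$ agrees with each of them infinitely often.
\end{fact}

\begin{proof}
Identify each $P_n$ with $\omega$ in $V$. The functions agreeing infinitely often with a given one form a dense $G_\delta$ set, and $V$ meets every comeager set of $W$.
\end{proof}

\section{Tightness Without Trees}

From now on $\X$ is either $\baire$ or the set of permutations of $\omega$. In the first case a {\em line} is a column $\{k\}\times\omega$. In the second case a line is a column or a row $\omega\times\{k\}$. Either way, $\X$ consists of the subsets of $\omega^2$ which meet each line exactly once. A {\em partial map} is a subset of $\omega^2$ which meets each line at most once.

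If $\calE\subseteq\X$ is eventually different, then $\calE$ together with the lines is an almost disjoint family $\calA(\calE)$ on $\omega^2$. (Adjoining the columns is familiar from the study of van Douwen families, see \cite{Raghavan}.) Let $\calJ(\calE)$ be the ideal of sets covered by finitely many members of $\calA(\calE)$. It contains all finite sets. The property we aim for is this:
\begin{equation}\tag{$*$}\label{star}
\text{if $X_k\subseteq\omega^2$ and $X_k\notin\calJ(\calE)$ for all $k<\omega$, then some $g\in\calE$ meets every $X_k$.}
\end{equation}

\begin{proposition}\label{reduction}
If an eventually different family $\calE\subseteq\X$ satisfies \eqref{star}, then $\calE$ is tight and maximal in $\X$, and $\calA(\calE)$ is a tight MAD family.
\end{proposition}

\begin{proof}
By adding the cofinite subsets of each $X_k$ to the list, we can make all the intersections in \eqref{star} infinite. Hence $\calA(\calE)$ is tight. Moreover, every infinite $X\subseteq\omega^2$, whether in $\calJ(\calE)$ or not, has infinite intersection with a member of $\calA(\calE)$. If $X\in\X$, that member is not a line. This gives both maximality assertions.

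Now let $T\in\calI_T(\calE)^+$ be a tree whose nodes are partial maps. For $t\in T$ put $X_t=(\bigcup T_t)\setminus t$. A function densely diagonalizes $T$ exactly when it meets every $X_t$. So the tightness of $\calE$ follows from \eqref{star} once we show that $X_t\notin\calJ(\calE)$.

Suppose $X_t$ is covered by a finite $F\subseteq\calE$ and finitely many lines. Choose $u\supseteq t$ in $T$ meeting as many of these lines as possible. An extension of $u$ in $T$ cannot meet another of these lines, nor meet one of them a second time. Thus $X_u\subseteq X_t$ misses them all. Hence $\bigcup T_u\subseteq u\cup\bigcup F$, contradicting $T\in\calI_T(\calE)^+$.
\end{proof}

\section{Saturated Eventually Different Families}

Define integers $r_n$ recursively by
\[
r_n=1+8n+4n(n+1)+n\sum_{m<n}r_m,
\]
and let $P_n$ be the set of partial maps of size $r_n$.

\begin{definition}
A {\em slalom} is a sequence $S\in\prod_n(P_n\cup\{\emptyset\})$. A function $f$ is {\em $S$-thin} if $|f\cap S(n)|\leq4(n+1)$ for all but finitely many $n$. It {\em hits} $S$ if it meets every nonempty $S(n)$. An eventually different family $\calE\subseteq\X$ is {\em saturated} if for every slalom $S$:
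\begin{enumerate}
\item[(S1)] all but countably many members of $\calE$ are $S$-thin;
\item[(S2)] if all members of $\calE$ are $S$-thin, then some member of $\calE$ hits $S$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{construction}
Under $\CH$ there is a saturated family $\calE\subseteq\X$ of size $\aleph_1$.
\end{theorem}

The next lemma provides each step of the recursion. Its last clause will only be used in Section 6.

\begin{lemma}\label{step}
Let $S$ be a slalom, let $f_0,f_1,\dots$ be $S$-thin elements of $\X$, let $S_0,S_1,\dots$ be slaloms, and let $z\in\cantor$. The two lists may be finite or empty. There is $g\in\X$ such that
\begin{enumerate}
\item $g$ hits $S$;
\item $g$ is eventually different from every $f_i$;
\item $g$ is $S_i$-thin for every $i$;
\item $g(2j)+g(2j+1)\equiv z(j)\pmod2$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the lines as $\langle\ell_n\mid n<\omega\rangle$ and put
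\[
B_n=\bigcup\{f_i\mid i<n\text{ and }|f_i\cap S(n)|\leq4(n+1)\}\ \cup\bigcup_{i,m<n}S_i(m).
\]
We choose the points of $g$ in stages, at most four at each stage. During stage $n$, a point is {\em available} if it is not in $B_n$ and lies on no line through a point already chosen. Stage $n$ consists of two moves.
\begin{itemize}
\item If $S(n)\neq\emptyset$, choose an available point of $S(n)$.
\item If $\ell_n$ contains no chosen point yet, choose an available point of $\ell_n$.
\end{itemize}
Whenever a move chooses a point, say in column $2j$ or $2j+1$, we immediately choose an available point in the other of these two columns so that (4) holds for $j$. Columns are thus filled in pairs.

These choices are possible. Since $B_n$ meets each line in a finite set, all but finitely many points of a line with no chosen point are available. This takes care of the second move and of the paired columns. At the first move at most $4n$ points have been chosen. They lie on at most $8n$ lines, each containing at most one point of $S(n)$. So the number of unavailable points of $S(n)$ is at most
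\[
8n+n\cdot4(n+1)+n\sum_{m<n}r_m<r_n.
\]

The resulting set $g$ meets each line exactly once, so $g\in\X$, and (1) and (4) hold. As $f_i$ is $S$-thin, $f_i\subseteq B_n$ for all large $n$, which gives (2). If $m\geq i$, no point of $S_i(m)$ is chosen after stage $m$. Hence $|g\cap S_i(m)|\leq4(m+1)$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
List the slaloms as $\langle S_\alpha\mid\alpha<\omega_1\rangle$. Recursively choose $g_\alpha\in\X$ such that
\begin{enumerate}
\item[(a)] for each $\beta<\alpha$, $g_\alpha$ is $S_\beta$-thin and eventually different from $g_\beta$;
\item[(b)] if every $g_\beta$ with $\beta<\alpha$ is $S_\alpha$-thin, then $g_\alpha$ hits $S_\alpha$.
\end{enumerate}
To do so, apply Lemma \ref{step} with $S=S_\alpha$ if the hypothesis of (b) holds, and with the constantly empty slalom otherwise. Then $\calE=\{g_\alpha\mid\alpha<\omega_1\}$ satisfies (S1) by (a) and (S2) by (b).
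\end{proof}

\section{Preservation of Tightness}

\begin{theorem}\label{preservation}
Let $\calE\subseteq\X$ be saturated in $V$, and let $W$ be an extension in which $\baire\cap V$ is non-meager. Then $\calE$ satisfies \eqref{star} in $W$.
\end{theorem}

\begin{proof}
Work in $W$ and let $X_k\notin\calJ(\calE)$ for $k<\omega$. First we find a countable set $\calY$ of infinite partial maps such that
\begin{equation}\tag{$\dagger$}\label{dagger}
\text{for all $k$ and finite $F\subseteq\calE$, some $Y\in\calY$ has $Y\subseteq X_k$ and $Y\cap\textstyle\bigcup F$ finite.}
\end{equation}
Fix $k$. If $X_k\cap f$ is infinite for infinitely many $f\in\calE$, put $\aleph_0$ of these intersections into $\calY$. Otherwise remove from $X_k$ the finitely many $f\in\calE$ which meet it infinitely. What remains is not covered by finitely many lines, so it contains an infinite partial map, which we put into $\calY$. In both cases \eqref{dagger} holds for $k$.

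For each $Y\in\calY$ choose an element of $\prod_nP_n$ all of whose terms are subsets of $Y$. Fact \ref{guess} gives a slalom $S\in V\cap\prod_nP_n$ such that each $Y\in\calY$ contains $S(n)$ for infinitely many $n$. In $V$, use (S1) to find a list $f_0,f_1,\dots$ of members of $\calE$ which includes all those that are not $S$-thin, and put
\[
D_i=\{n<\omega\mid |f_j\cap S(n)|\leq4(n+1)\text{ for all }j<i\}.
\]
For all $i$ and $k$ there are infinitely many $n\in D_i$ with $S(n)\subseteq X_k$. Indeed, take $Y\subseteq X_k$ as in \eqref{dagger} for $F=\{f_j\mid j<i\}$. Then every $n\geq|Y\cap\bigcup F|$ with $S(n)\subseteq Y$ will do. Choose such an $n$ and call it $h_k(i)$.

Since $\langle D_i\mid i<\omega\rangle\in V$, Fact \ref{guess} applies again. It gives $d\in V\cap\prod_iD_i$ which agrees with each $h_k$ somewhere. Define a slalom $S'\in V$ by letting $S'(n)=S(n)$ if $n$ is in the range of $d$, and $S'(n)=\emptyset$ otherwise.

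Each $f_j$ is $S'$-thin, because the required inequality can fail only at $d(0),\dots,d(j)$. Every other member of $\calE$ is $S$-thin, hence $S'$-thin. By (S2) in $V$, some $g\in\calE$ hits $S'$. Given $k$, choose $i$ with $d(i)=h_k(i)$. Then $g$ meets $S(d(i))$, which is a subset of $X_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonmeager}]
For each choice of $\X$ take the family $\calE$ of Theorem \ref{construction}, and apply Theorem \ref{preservation} and Proposition \ref{reduction}. For the almost disjoint family, copy either of the families $\calA(\calE)$ from $\omega^2$ to $\omega$.
\end{proof}

\section{The Consistency of the Four Constellations}

Let the ground model be $V=L$, and consider the following extensions $W_1,\dots,W_4$. The last three are obtained by countable support iterations of proper forcing of length $\omega_2$.

\begin{fact}\label{models}
Each $W_i$ preserves cardinals and satisfies $2^{\aleph_0}=\aleph_2$.
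\begin{enumerate}
\item $W_1$ is obtained by adding $\aleph_2$ Cohen reals. There $\baire\cap V$ is non-meager and $\cov(\Me)=\aleph_2$ \cite{BJ}. Since $\cov(\Me)\leq\mfd,\mfu$ \cite{Blass} and $\mfd\leq\mfa_T$ \cite{Spinas}, we have $\mfd=\mfu=\mfa_T=\aleph_2$.
\item $W_2$ is obtained by iterating Miller's partition forcing, and satisfies $\mfa_T=\aleph_2$ \cite{Miller80}. The iterands have the Laver property \cite{Miller80} and are $\baire$-bounding \cite{Spinas}, so they have the Sacks property.
\item $W_3$ is obtained by iterating the $h$-perfect tree forcing of \cite{GJS}, with $h(n)=2^{n+1}$. The iterands are $\baire$-bounding, preserve P-points and make the old reals null \cite{GJS}. In particular $\non(\Null)=\cof(\Null)=\aleph_2$ in $W_3$.
\item $W_4$ is Shelah's model of $\mfi=\aleph_1<\mfu=\aleph_2$. The iterands have the Sacks property \cite{Shelah}.
\end{enumerate}
\end{fact}

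The Sacks property, $\baire$-bounding and preservation of P-points all pass to countable support iterations of proper forcing \cite[Chapter 6]{BJ}. Hence $\mfd=\mfu=\aleph_1$ in $W_3$. In an extension with the Sacks property, every null or meager set is contained in a Borel set of the same kind coded in $V$ \cite[Section 2.3]{BJ}. So in $W_2$ and $W_4$ we have $\mfd=\cof(\Null)=\aleph_1$, and $\baire\cap V$ is non-meager.

It remains to see that $\baire\cap V$ is non-meager in $W_3$. This follows from the properties already listed, by a version of the connection between P-point preservation and the weak Laver property studied by Zapletal \cite{Zapletal}.

Given pairwise disjoint nonempty finite sets $Z_n$, call $Y\subseteq\bigcup_nZ_n$ {\em large} if its weight $\sum_n|Y\cap Z_n|/|Z_n|$ is infinite. When a large set is split in two, one part is large. A countable $\subseteq^*$-chain of large sets has a large pseudo-intersection: take the union over $m$ of a finite set of weight at least $m$ contained in the first $m$ sets. So under $\CH$ the usual recursion gives a $\subseteq^*$-decreasing $\omega_1$-sequence of large sets which generates a P-point.

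\begin{lemma}\label{ppoint}
Assume $\CH$ in $V$. Let $W$ be an $\baire$-bounding extension in which every P-point of $V$ generates an ultrafilter. Then the reals of $V$ are non-meager in $W$.
\end{lemma}

\begin{proof}
We may work in $\cantor$. Let $M\in W$ be meager. There are $x\in\cantor$ and a partition of $\omega$ into finite intervals such that no member of $M$ agrees with $x$ on infinitely many of the intervals \cite[Section 5]{Blass}. Since $W$ is $\baire$-bounding, the partition can be taken in $V$. Group the intervals into consecutive blocks $J_1,J_2,\dots$, where $J_n$ is a union of $n$ intervals. Let $Z_n$ be the set of all functions from $2^{J_n}$ to $2$.

Color $a\in Z_n$ by $a(x\hook J_n)$. As $V$ has a P-point consisting of large sets, and this generates an ultrafilter in $W$, the coloring has a constant value $e$ on some large $Y\in V$. In $V$ define
\[
C_n=\{s\in2^{J_n}\mid a(s)=e\text{ for all }a\in Y\cap Z_n\}.
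\]
Then $x\hook J_n\in C_n$ and $|Y\cap Z_n|/|Z_n|\leq2^{-|C_n|}$. Since $Y$ is large, $|C_n|\leq n$ for infinitely many $n$. Choose $y\in\cantor\cap V$ which, for each such $n$ and each $1\leq i\leq|C_n|$, copies the $i$-th element of $C_n$ on the $i$-th interval of $J_n$. Then $y$ agrees with $x$ on infinitely many intervals, so $y\notin M$.
\end{proof}

Thus Theorem \ref{thm:nonmeager} applies to all four models. The cardinals $\mfa$, $\mfa_e$ and $\mfa_p$ are always uncountable, so in each $W_i$ they equal $\aleph_1$, with tight witnesses. Together with the values recorded above, this shows that $W_i$ satisfies item $(i)$ of Theorem \ref{main}.

\section{Definability}

As in \cite{FS}, the co-analytic witnesses come from Miller's coding method \cite{Miller89}. We use its general formulation by Vidny\'anszky. Let $M$ be $\baire$ or $\mathcal P(\omega)$. A subset of $M$ is {\em Turing cofinal} if every real is computable from one of its members.

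\begin{fact}[{\cite[Theorem 1.3]{Vid}}]\label{vid}
Assume $V=L$. Let $\Omega$ be an uncountable Polish space and let $R\subseteq M^{\leq\omega}\times\Omega\times M$ be co-analytic, with every section $R_{A,p}=\{x\mid(A,p,x)\in R\}$ Turing cofinal. Then there are a co-analytic set $C=\{x_\alpha\mid\alpha<\omega_1\}$, an enumeration $\Omega=\{p_\alpha\mid\alpha<\omega_1\}$, and enumerations $A_\alpha\in M^{\leq\omega}$ of $\{x_\beta\mid\beta<\alpha\}$, such that $(A_\alpha,p_\alpha,x_\alpha)\in R$ for all $\alpha<\omega_1$.
\end{fact}

\begin{lemma}\label{absolute}
In Fact \ref{vid} one can arrange that the co-analytic definition of $C$ defines the same set in every extension of $L$ which preserves $\omega_1$.
\end{lemma}

\begin{proof}
Add to $R$ the Borel requirement that $x$ be strictly Turing above every term of $A$. The sections stay Turing cofinal. Now $C$ is uncountable and any two of its members are Turing comparable. The latter statement is $\Pi^1_2$ in a constructible parameter, so by Shoenfield's theorem it holds of the set defined in the extension. By $\Pi^1_1$ absoluteness, a new member of that set would be non-constructible. It could not be computable from a member of $C$, so it would compute all of the uncountably many members of $C$. This is impossible.
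\end{proof}

Part (2) of the next theorem is due to Schilhan \cite{Schilhan}. We include a variant of his argument, since it is brief.

\begin{theorem}\label{definable}
If $V=L$, then there are
\begin{enumerate}
\item a saturated family $\calE\subseteq\X$, and
\item a base for a P-point,
\end{enumerate}
which are co-analytic and of size $\aleph_1$ in every extension preserving $\omega_1$.
\end{theorem}

\begin{proof}
(1) Let $\Omega$ be the space of slaloms, and fix a Borel surjection $\sigma:\cantor\to\Omega$. For $g\in\baire$ let $z_g(j)$ be the parity of $g(2j)+g(2j+1)$, and let $S_g=\sigma(\langle z_g(2j)\mid j<\omega\rangle)$. With $f$ ranging over the terms of $A$ which lie in $\X$, put $(A,S,g)\in R$ if and only if
\begin{itemize}
\item $g\in\X$ and $S_g=S$;
\item for every $f$, $g$ is $S_f$-thin and eventually different from $f$;
\item if every $f$ is $S$-thin, then $g$ hits $S$.
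\end{itemize}
This relation is Borel. By Lemma \ref{step}, applied to $S$ or to the empty slalom, the last two conditions can be met by some $g\in\X$ with any prescribed $z_g$. Use the even bits of $z_g$ to get $S_g=S$, and the odd bits to code an arbitrary real. This shows that the sections of $R$ are Turing cofinal. Apply Fact \ref{vid} and Lemma \ref{absolute}. The resulting sequence satisfies (a) and (b) from the proof of Theorem \ref{construction}, so it enumerates a saturated family.

(2) Define largeness using the partition of $\omega$ into consecutive intervals $Z_n$ of size $2^n$, and let $\Omega=M=\mathcal P(\omega)$. Let $(A,p,x)\in R$ mean: if the terms of $A$ form a $\subseteq^*$-chain of large sets, then $x$ is a large pseudo-intersection of them which is contained in $p$ or disjoint from $p$. This is Borel, and we saw in Section 5 that such an $x$ exists. It remains such a set if we delete at most one point from each $Z_n$. In this way we can empty the traces $x\cap Z_n$ of size one, and make the parities of the infinitely many remaining nonempty traces spell out any given real. So the sections are Turing cofinal. Fact \ref{vid} and Lemma \ref{absolute} give a $\subseteq^*$-decreasing $\omega_1$-sequence generating a P-point. Its closure under finite changes is the required base.
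\end{proof}

For $\mfi$ we rely, as \cite{FS} does, on the work of Brendle, Fischer and Khomskii. They give a $\Sigma^1_2$ version in $L$ of the independent family from \cite{Shelah}, and they convert a $\Sigma^1_2$ maximal independent family, member by member, into a co-analytic one. The outcome is the following.

\begin{fact}[\cite{BFK,Shelah}]\label{mif}
In Shelah's model of $\mfi<\mfu$, built over $L$, there is a co-analytic maximal independent family of size $\aleph_1$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
By Section 5, $W_i$ satisfies item $(i)$, and $\baire\cap L$ is non-meager in $W_i$. For each choice of $\X$ take $\calE$ from Theorem \ref{definable}(1). By Theorem \ref{preservation} and Proposition \ref{reduction}, these are tight co-analytic witnesses to $\mfa_e=\aleph_1$ and $\mfa_p=\aleph_1$ in every $W_i$. The tight MAD family $\calA(\calE)$ is obtained from $\calE$ by adding countably many sets, so it is a co-analytic witness to $\mfa=\aleph_1$. Since P-points are preserved in $W_3$, Theorem \ref{definable}(2) gives the witness to $\mfu=\aleph_1$ in item (3). Fact \ref{mif} gives the witness to $\mfi=\aleph_1$ in item (4).
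\end{proof}

\begin{remark}
The Sacks and Miller models are also treated in \cite{FS}. Both iterations preserve P-points and keep the ground model reals non-meager \cite[Chapters 6 and 7]{BJ}. So over $L$ the same co-analytic families witness $\mfa=\mfa_e=\mfa_p=\mfu=\aleph_1$ in these models too.
\end{remark}

\section{Concluding remarks}

Because Theorem \ref{thm:nonmeager} holds for arbitrary extensions, it has a consequence in $\ZFC$.

\begin{corollary}
If $\non(\Me)=\aleph_1$, then $\mfa=\mfa_e=\mfa_p=\aleph_1$, with tight witnesses. If $2^{\aleph_0}\leq\aleph_2$, then $\mfa_e=\mfa_p=\non(\Me)$.
\end{corollary}

\begin{proof}
Let $A\subseteq\omega_1$ code a non-meager set of size $\aleph_1$ and an enumeration of each countable ordinal. Then $L[A]$ computes $\omega_1$ correctly and satisfies $\CH$, and its reals are non-meager. Apply Theorem \ref{thm:nonmeager} with $L[A]$ as the ground model. The second assertion follows, since $\non(\Me)\leq\mfa_e,\mfa_p\leq2^{\aleph_0}$ by \cite[Theorem 2.4.7]{BJ} and \cite{BSZ}.
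\end{proof}

A model separating $\mfa_e$ from $\mfa_p$ must therefore satisfy $\non(\Me)\geq\aleph_2$ and $2^{\aleph_0}\geq\aleph_3$. Our argument says nothing about that case of the following problem, which is discussed in \cite{FS}.

\begin{question}
Does $\ZFC$ prove $\mfa_e=\mfa_p$?
\end{question}

Let $\mfa_g$ be the smallest cardinality of a maximal cofinitary group. To adapt Lemma \ref{step} to groups, one would have to make all new words in the new generator thin.

\begin{question}
Does $\non(\Me)=\aleph_1$ imply $\mfa_g=\aleph_1$?
\end{question}

\end{document}
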